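\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Projections of arbitrary curves]
{Projections of arbitrary curves in projective spaces: maximal rank without general moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth curve of genus $g$, embedded by a complete linear system of
degree $d\ge 3g$. We prove that a general projection of $X$ into $\mathbb{P}^r$
lies on the expected number of hypersurfaces of degree $m$ if $r+1\ge 30m^2$, and
that it has maximal rank if $r\ge 30(\log d)^2$. This answers, in that range,
Hartshorne's question on general projections. Similar statements hold for
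$d\ge (2+\varepsilon)g$ and for canonical curves of large Clifford index, but not
if $d-2g$ is bounded. We also treat abelian varieties and rational homogeneous
varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A curve $Y\subset \mathbb{P}^r$ has \emph{maximal rank in degree $m$} if one of the
groups $H^0(\mathcal{I}_Y(m))$ and $H^1(\mathcal{I}_Y(m))$ vanishes. It has
\emph{maximal rank} if this happens for all $m>0$. By a theorem of E.~Larson
(\cite{l}), a general embedding of a curve with general moduli has maximal rank.

R.~Hartshorne asked what happens when the curve and the line bundle are fixed and
only the sections are general (\cite{h}): does a general projection of a
projectively normal curve have maximal rank? The question was posed in
$\mathbb{P}^3$, and it makes sense in $\mathbb{P}^r$ for every $r\ge 3$. Some
hypothesis is needed, since L.~Gruson and C.~Peskine, and later M.~Zhang, found
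counterexamples in $\mathbb{P}^3$ (see \cite{z}). E.~Ballico and Ph.~Ellia gave a
positive answer for non-special curves when the genus $g$ is small (roughly, at most
$r$), and when the degree is sufficiently large with respect to $g$ and $r$
(\cite{be1}, \cite{be2}). See \cite{b} for canonical curves in $\mathbb{P}^3$.

Here we allow the genus to be proportional to the degree and much larger than $r$.
Let $X\subset \mathbb{P}^n$ be a smooth, connected, non-degenerate and linearly
normal curve of degree $d$ and genus $g$. We consider the two classical families of
projectively normal curves (\cite{m2}; \cite{acgh}, Ch.~III), and in each case we
define a positive integer $\gamma$:
\begin{itemize}
\item[(i)] $d\ge 2g+1$, and $\gamma:=d-2g$;
\item[(ii)] $X$ is a canonical curve, $g\ge 4$, and $\gamma$ is its Clifford index.
\end{itemize}

\begin{theorem}\label{i1}
Let $X\subset \mathbb{P}^n$ be any curve as in {\rm (i)} or {\rm (ii)}. Fix integers
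$m\ge 2$ and $r$ such that $3\le r\le n$ and
\[
r+1\ \ge\ 10\,m^2\,d/\gamma .
\]
Then a general projection of $X$ into $\mathbb{P}^r$ has maximal rank in degree $m$.
\end{theorem}

\begin{corollary}\label{i2}
Let $X\subset \mathbb{P}^n$ be any curve as in {\rm (i)} or {\rm (ii)}, and let $Y$
be a general projection of $X$ into $\mathbb{P}^r$, $3\le r\le n$.
\begin{enumerate}
\item If $r\ge 10(d/\gamma)(\log d)^2$, then $Y$ has maximal rank.
\item Fix $m$ and $K$. If $d/\gamma\le K$ and $d$ exceeds a constant depending only
on $m$ and $K$, then $Y$ has maximal rank in degree $m$, for every $r$.
\end{enumerate}
\end{corollary}

We have $d/\gamma\le 3$ if $d\ge 3g$, and $d/\gamma\le 1+2/\varepsilon$ if
$d\ge (2+\varepsilon)g$. For a canonical curve of genus $g\ge 6$ with maximal
Clifford index we have $d/\gamma\le 5$. The dependence on $\gamma$ cannot be
removed, because of the following counterexamples, which exist in every
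$\mathbb{P}^r$ with $r\ge 8$.

\begin{proposition}\label{i3}
Fix integers $m\ge 2$, $s\ge 1$ and $r\ge 4ms$. There is a hyperelliptic curve
$X\subset \mathbb{P}^n$ as in {\rm (i)}, with $n>r$ and $d=2g+2s$, such that no
isomorphic projection of $X$ into $\mathbb{P}^r$ has maximal rank in degree $m$. If
$m=2$ and $r=8s$, this curve satisfies $r+1>\frac{2}{5}\,d/\gamma$.
\end{proposition}

Thus for quadrics the bound in Theorem \ref{i1} is optimal up to the numerical
constant. We do not claim that the factor $m^2$ is optimal. Our method does not
settle the question in all degrees when $r$ is small with respect to $\log d$, and in
particular it does not settle it in $\mathbb{P}^3$.

The proof uses no degeneration of $X$. It rests on a criterion valid for any
projective variety (Proposition \ref{e0}), which also gives the next result. We write
$h_X$ for the Hilbert function of $X$.

\begin{theorem}\label{i4}
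Let $X\subset \mathbb{P}^n$ be an abelian variety or a rational homogeneous variety
of dimension $q$, embedded by any very ample complete linear system. Fix $m\ge 2$ and
$r\le n$ with $r+1\ge 5m^{q+3}$. Then a general projection $Y\subset \mathbb{P}^r$ of
$X$ satisfies $h_Y(m)=\min\{\binom{r+m}{m},h_X(m)\}$.
\end{theorem}

For Veronese varieties the computation of $h_Y$ is a problem of M.~Boij and A.~Conca
(\cite{bc}).

We measure forms by the codimension of their singular locus, following B.~J.~Birch
(\cite{bi}); see \cite{bv} for the use of his method to bound dimensions of spaces
of curves. The specialization to Fermat forms is in the spirit of the universality of
forms of high rank (\cite{bde}, \cite{kz}).

The base field is $\mathbb{C}$, and $\log$ is the natural logarithm.

\section{Proof of Theorem \ref{i1}}\label{S2}

Let $R=\bigoplus_{j\ge 0}R_j$ be the homogeneous coordinate ring of an integral
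projective variety, and fix $m\ge 2$. Set $W:=R_1$, $w:=\dim W$ and $N:=\dim R_m$.
For a linear subspace $T\subseteq W$ let $T^j\subseteq R_j$ be the span of all
products of $j$ elements of $T$. For a cone $\Sigma\subseteq W$ let
$U(\Sigma)\subseteq R_m$ be the span of the powers $x^m$, $x\in \Sigma$. Given a real
number $a\ge 1$, consider the condition
\begin{equation}\label{star}
\codim_{R_m}U(\Sigma)\le a\,\codim_W\Sigma
\quad\text{for every irreducible closed cone }\Sigma\subseteq W .
\end{equation}

Let $S(k)$ be the space of forms of degree $m$ in $z_1,\dots,z_k$. Set
$B(k):=\dim S(k)=\binom{k+m-1}{m}$ and $\Phi_k:=z_1^m+\cdots+z_k^m$. For $v\in W^k$
let $\mu_v:S(k)\to R_m$ be the map $F\mapsto F(v)$.

\begin{proposition}\label{e0}
Assume \eqref{star} and fix an integer $u\ge 5am$. Then $\mu_v$ is injective or
surjective for a general $v\in W^u$.
\end{proposition}

The \emph{Birch rank} $\Brk(P)$ of a form $P$ of degree $m$ on a vector space is the
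codimension of its critical locus $\{dP=0\}$. For $\lambda\in R_m^*$ and $F\in S(k)$
let $P_{\lambda,F}$ be the form $v\mapsto \lambda(F(v))$ on $W^k$. Let
$\beta(\lambda)$ be the Birch rank of the form $x\mapsto \lambda(x^m)$ on $W$. The
critical locus of $P_{\lambda,\Phi_k}$ is a product, and hence
\begin{equation}\label{fermat}
\Brk(P_{\lambda,\Phi_k})=k\,\beta(\lambda).
\end{equation}
Let $\zeta(F)$ be the codimension of $\{v\in W^k: F(v)=0\}$.

We will use two elementary remarks repeatedly. First, the dimension of a cone is
upper semicontinuous in families, so the conditions $\Brk(P_{\lambda,F})\le c$,
$\beta(\lambda)\le c$ and $\zeta(F)\le c$ are closed. Second, the inverse image of a
closed cone of codimension $c$ by a linear map has codimension at most $c$. Hence,
for every linear map $\iota:\mathbb{C}^k\to \mathbb{C}^u$ and every $F\in S(u)$,
\[
\Brk(P_{\lambda,F\circ\iota})\le \Brk(P_{\lambda,F}),\qquad
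\zeta(F\circ\iota)\le \zeta(F).
\]

\begin{lemma}\label{e1}
Assume \eqref{star}. Then $\dim\{\lambda\in R_m^*:\beta(\lambda)\le t\}\le at$ for
every real number $t\ge 0$.
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ be an irreducible component of this set. Consider the set of pairs
$(\lambda,x)\in \mathcal{X}\times W$ such that $\lambda(x^{m-1}W)=0$. Its fibers over
$\mathcal{X}$ are non-empty and have codimension at most $t$ in $W$. So it has an
irreducible component $\mathcal{J}$ which dominates $\mathcal{X}$ and whose general
fiber has codimension at most $t$ in $W$. This component is stable under rescaling
$x$.

By generic smoothness there is a dense open subset $\mathcal{J}'$ of $\mathcal{J}$
which maps submersively to the smooth locus of $\mathcal{X}$. Fix a general
$(\lambda,x_0)\in \mathcal{J}'$ and let $\Sigma$ be the component through $x_0$ of the
fiber of $\mathcal{J}$ over $\lambda$. It is an irreducible closed cone of codimension
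at most $t$. For a general $x\in \Sigma$, every $\lambda'\in T_\lambda\mathcal{X}$
lifts to a tangent vector $(\lambda',x')$ of $\mathcal{J}$ at $(\lambda,x)$. The
function $\lambda(x^m)$ vanishes on $\mathcal{J}$. Differentiating it we get
\[
0=\lambda'(x^m)+m\,\lambda(x^{m-1}x')=\lambda'(x^m).
\]
Thus $T_\lambda\mathcal{X}$ annihilates $U(\Sigma)$, and \eqref{star} gives
$\dim\mathcal{X}\le at$.
\end{proof}

\begin{lemma}\label{e2}
Let $E$ and $M$ be finite-dimensional vector spaces, and let $e\mapsto P_e$ be a
linear map from $E$ to the forms of degree $m$ on $M$. Let $Z\subseteq M$ be an
irreducible locally closed set of codimension $c$ on which every $P_e$ vanishes. For a
general $v\in Z$ the space $E_v:=\{e\in E: dP_e(v)=0\}$ has codimension at most $c$
in $E$, and $\Brk(P_e)\le 2c$ for every $e\in E_v$.
\end{lemma}

\begin{proof}
At a smooth point $v$ of $Z$ all the differentials $dP_e(v)$ lie in the conormal
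space of $Z$, which has dimension $c$. This proves the first assertion. Over a dense
open subset of $Z$ the spaces $E_v$ form a vector bundle. Its total space is
irreducible of dimension at least $\dim Z+\dim E-c$. Hence every non-empty fiber of
its projection to $E$ has dimension at least $\dim Z-c=\dim M-2c$. The fiber over $e$
consists of critical points of $P_e$.
\end{proof}

The next lemma is a weak form of Green's restriction theorem (\cite{g}), applied to a
tangent space.

\begin{lemma}\label{e3}
Fix integers $1\le k\le u$ and set $b:=\binom{u+m-2}{m-1}$. Let
$\mathcal{Y}\subseteq S(u)$ be an irreducible variety with $\dim\mathcal{Y}>(k-1)b$.
Then the forms $F\circ\iota$, with $F\in\mathcal{Y}$ and
$\iota\in \Hom(\mathbb{C}^k,\mathbb{C}^u)$, are dense in $S(k)$.
\end{lemma}

\begin{proof}
Let $T\subseteq S(u)$ be the tangent space of $\mathcal{Y}$ at a smooth point. It is
enough to find a $GL_u$-translate of $T$ which maps onto $S(k)$ when we set
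$z_{k+1}=\cdots=z_u=0$. Surjectivity is an open condition on the Grassmannian, so it
is enough to check it at one point $T_0$ in the closure of the orbit of $T$.

By Borel's fixed point theorem we may take $T_0$ Borel-fixed. Then $T_0$ is spanned by
a set of monomials which is stable under replacing a factor $z_j$ by $z_i$ with $i<j$.
At most $(k-1)b$ monomials are divisible by one of $z_1,\dots,z_{k-1}$. So $T_0$
contains a monomial in $z_k,\dots,z_u$. Hence it contains $z_k^m$, and therefore every
monomial of degree $m$ in $z_1,\dots,z_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{e0}]
Set $B:=B(u)$, $b:=\binom{u+m-2}{m-1}$ and $k:=\lfloor 3a\rfloor+1$. We have
\begin{equation}\label{ratio}
5a<B/b=(u+m-1)/m\le u .
\end{equation}
Let $\mathcal{U}\subseteq W^u$ be the dense open set where the rank of $\mu_v$ is
largest. Assume that on $\mathcal{U}$ the kernel of $\mu_v$ has dimension $f>0$ and
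that $\mu_v$ is not surjective. Thus $B<N+f$. The set
\[
\mathcal{T}:=\{(v,\lambda,F)\in \mathcal{U}\times R_m^*\times S(u):\
\lambda\circ\mu_v=0,\ F(v)=0\}
\]
is a vector bundle over $\mathcal{U}$, so it is irreducible. Let
$\mathcal{X}\subseteq R_m^*$ and $\mathcal{Y}\subseteq S(u)$ be the closures of its
images. Set $\xi:=\dim\mathcal{X}$ and $\eta:=\dim\mathcal{Y}$.

\smallskip
\quad (a) We check that $v$ is a critical point of $P_{\lambda,F}$ for every
$(v,\lambda,F)\in\mathcal{T}$. Fix $v'\in W^u$. The kernels form a vector bundle over
$\mathcal{U}$, so there is a holomorphic family $F_t=F+tF'+\cdots$ with
$F_t(v+tv')=0$. Apply $\lambda$ and differentiate at $t=0$. Since $\lambda(F'(v))=0$,
the derivative of $P_{\lambda,F}$ at $v$ in the direction $v'$ is zero.

\smallskip
\quad (b) We prove that $\eta>(k-1)b$. Set $j:=\lceil \eta/b\rceil$. Since
$0<\eta\le B$, \eqref{ratio} gives $1\le j\le u$. The pairs $(v,F)$ with
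$v\in\mathcal{U}$ and $F(v)=0$ form an irreducible variety of dimension $uw+f$ which
dominates $\mathcal{Y}$. Hence $\zeta(F)\le \eta-f$ for a general $F\in\mathcal{Y}$,
and so for all $F\in\mathcal{Y}$. Since $\eta>(j-1)b$, Lemma \ref{e3} and the two
remarks above give
\[
c:=\zeta(\Phi_j)\le \eta-f\le jb-f .
\]
Apply Lemma \ref{e2} to the forms $P_{\lambda,\Phi_j}$, $\lambda\in R_m^*$, and to a
component of $\{v\in W^j:\Phi_j(v)=0\}$ of codimension $c$. By \eqref{fermat} we get a
subspace of $R_m^*$ of dimension at least $N-c$ on which $\beta\le 2c/j$. Lemma
\ref{e1} gives $N-c\le 2ac/j$. Therefore
\[
B<N+f\le (jb-f)(1+2a/j)+f\le (j+2a)b .
\]
By \eqref{ratio} we get $j>3a$. Thus $j\ge k$ and $\eta>(k-1)b$.

\smallskip
\quad (c) We prove that
\begin{equation}\label{brk}
\Brk(P_{\lambda,F})\le 2\xi\quad\text{for all }(v,\lambda,F)\in\mathcal{T},
\end{equation}
and that $\xi>3B/5$. Fix a general $\lambda\in\mathcal{X}$. The pairs $(v,\lambda')$
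with $v\in\mathcal{U}$ and $\lambda'\circ\mu_v=0$ form an irreducible variety of
dimension greater than $uw$ which dominates $\mathcal{X}$. Hence the set
$\{v\in\mathcal{U}:\lambda\circ\mu_v=0\}$ is non-empty, and each of its components $Z$
has codimension less than $\xi$. All the forms $P_{\lambda,F}$, $F\in S(u)$, vanish on
$Z$. Apply Lemma \ref{e2} with $E=S(u)$. For a general $v\in Z$ we get
\begin{equation}\label{ev}
\dim E_v>B-\xi,\qquad \Brk(P_{\lambda,F})\le 2\xi-2\quad\text{for all }F\in E_v .
\end{equation}
By step (a) the space $E_v$ contains the kernel of $\mu_v$. Letting $\lambda$, $Z$ and
$v$ vary, we see that the inequality in \eqref{brk} holds on a dense subset of
$\mathcal{T}$. Since it is a closed condition, \eqref{brk} is proved.

The maximum of $\beta$ on $\mathcal{X}$ is attained at the general point $\lambda$. So
Lemma \ref{e1} gives $\xi\le a\beta(\lambda)$. Set $l:=\lceil 2a\rceil\le u$, and
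suppose that $\dim E_v>(l-1)b$. Then Lemma \ref{e3}, applied to $E_v$, together with
\eqref{fermat} and \eqref{ev} gives
\[
l\,\beta(\lambda)\le 2\xi-2<2a\,\beta(\lambda),
\]
which is absurd. Hence $B-\xi<(l-1)b<2ab<2B/5$, that is, $\xi>3B/5$.

\smallskip
\quad (d) We prove that $\xi<3B(k)$. Let $\mathcal{P}\subseteq R_m^*\times S(k)$ be
the closure of the set of pairs $(\lambda,F\circ\iota)$, where
$(v,\lambda,F)\in\mathcal{T}$ and $\iota\in\Hom(\mathbb{C}^k,\mathbb{C}^u)$. It is
irreducible and it dominates $\mathcal{X}$, so $\dim\mathcal{P}\ge\xi$. By step (b)
and Lemma \ref{e3} it dominates $S(k)$. It is closed and stable under rescaling
$\lambda$, so it contains $\{0\}\times S(k)$. Hence its fiber over $\Phi_k$ is
non-empty, and this fiber has dimension at least $\xi-B(k)$.

By \eqref{brk} we have $\Brk(P_{\lambda,G})\le 2\xi$ for all
$(\lambda,G)\in\mathcal{P}$. By \eqref{fermat} every $\lambda$ in the fiber over
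$\Phi_k$ satisfies $\beta(\lambda)\le 2\xi/k$. Lemma \ref{e1} gives
$\xi-B(k)\le 2a\xi/k<2\xi/3$, as claimed.

\smallskip
\quad (e) Steps (c) and (d) give $B(u)<5B(k)$. On the other hand $u\ge 10a$,
$k\le 3a+1$, $a\ge 1$ and $m\ge 2$. Hence
\[
\frac{B(u)}{B(k)}=\prod_{i=0}^{m-1}\frac{u+i}{k+i}
\ge \frac{10a}{3a+1}\cdot\frac{10a+1}{3a+2}\ge \frac52\cdot\frac{11}{5}>5,
\]
a contradiction.
\end{proof}

To verify \eqref{star} we use Castelnuovo's filtration by the powers of a linear
form.

\begin{lemma}\label{e4}
Let $\Sigma\subseteq W$ be an irreducible closed cone, $x\ne 0$ a smooth point of
$\Sigma$, and $T\subseteq W$ the tangent space of $\Sigma$ at $x$. Then
\[
\codim_{R_m}U(\Sigma)\le \sum_{j=1}^m \dim R_j/(T^j+xR_{j-1}).
\]
\end{lemma}

\begin{proof}
Filter $R_m$ by the subspaces $x^{m-j}R_j$, $0\le j\le m$. The smallest one is
contained in $U(\Sigma)$. Since $R$ is a domain, the successive quotients are
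$R_j/xR_{j-1}$, $1\le j\le m$. Fix $y\in T$ and a holomorphic arc
$x(t)=x+ty+\cdots$ in $\Sigma$. Every Taylor coefficient of $x(t)^m$ lies in
$U(\Sigma)$, and the coefficient of $t^j$ belongs to
$\binom{m}{j}x^{m-j}y^j+x^{m-j+1}R_{j-1}$. The powers $y^j$, $y\in T$, span $T^j$. So
the $j$-th graded piece of $U(\Sigma)$ contains the image of $T^j$.
\end{proof}

In the next proof the Clifford index controls quadratic relations on a hyperplane
section, in the spirit of \cite{gl}.

\begin{lemma}\label{e5}
Let $X$ be a curve as in {\rm (i)} or {\rm (ii)}. Its homogeneous coordinate ring
satisfies \eqref{star} with $a=2md/\gamma$.
\end{lemma}

\begin{proof}
Set $L:=\mathcal{O}_X(1)$. We have $R_j=H^0(X,L^{\otimes j})$, $N=md+1-g$ and $w>d/2$.
In case (i) we have $a\ge 2m$. In case (ii) we have $\gamma\le (g-1)/2$ by the
existence theorem of Brill--Noether theory (\cite{acgh}, Ch.~V), and so $a\ge 8m$.

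Let $\Sigma$ be an irreducible closed cone of codimension $c$. If $c=0$, then
$U(\Sigma)=R_m$. If $\Sigma=\{0\}$, then $ac\ge 2mw\ge N$. If $\Sigma\ne\{0\}$ and
$c\ge\gamma/2$, then $\codim U(\Sigma)\le N-1\le md\le ac$. So we may assume
$1\le c<\gamma/2$.

Fix a general $x\in\Sigma$. Let $T$ be the tangent space of $\Sigma$ at $x$; it
contains $x$ and has codimension $c$ in $W$. Let $D=\sum n_pp$ be the divisor of $x$.
Let $\Delta\le D$ be the base divisor of $T$, and set $\delta:=\deg\Delta$.

\smallskip
\quad (a) For an effective divisor $E\le D$ set $h(E):=w-h^0(L(-E))$. We claim that
\begin{equation}\label{cliff}
h(E)\ge
\begin{cases}
\min\{\deg E,\ (\deg E+\gamma)/2\} & \text{in case (i)},\\
\min\{\deg E,\ (\deg E+\gamma)/2,\ g-1\} & \text{in case (ii)}.
\end{cases}
\end{equation}
In case (i), if $L(-E)$ is non-special, then $h(E)=\deg E$. Otherwise Clifford's
theorem gives $h^0(L(-E))\le (d-\deg E)/2+1$, that is, $h(E)\ge(\deg E+\gamma)/2$. In
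case (ii) Riemann--Roch gives $h(E)=\deg E+1-h^0(\mathcal{O}_X(E))$. If
$h^0(\mathcal{O}_X(E))=1$, then $h(E)=\deg E$. If $h^0(L(-E))=1$, then $h(E)=g-1$.
Otherwise $E$ contributes to the Clifford index, and $h(E)\ge(\deg E+\gamma)/2$.

We have $h(\Delta)\le c<\gamma/2$, and $c<g-1$ in case (ii). So \eqref{cliff} gives
$\delta\le c$.

\smallskip
\quad (b) Since $x$ is general, all elements of $\Sigma$ near $x$ have the same number
of distinct zeros. Hence no zero of $x$ splits along an arc $x(t)$ in $\Sigma$ with
$x(0)=x$. In a local coordinate $z$ at a point $p$ of $D$, the section $x(t)$ is a unit
times $(z-p(t))^{n_p}$, with $p(t)$ holomorphic. Differentiating, we see that every
element of $T$ vanishes at $p$ to order at least $n_p-1$. Write $D=D_0+D_1$, where
$D_1$ is the part of $D$ supported on the support of $\Delta$. It follows that $D_0$ is
reduced and that $\deg D_1\le 2\delta$.

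\smallskip
\quad (c) In case (i) set $G:=D_0$. In case (ii) let $G$ be obtained from $D_0$ by
deleting $2c+1$ points (all of them, if there are fewer). Fix $j\ge 2$ and let
$M\subseteq H^0(L^{\otimes j}|_G)^*$ be the annihilator of the image of $T^j$. We prove
that $\dim M\le 2(c-\delta)$.

Since $\delta\le c$, we may assume $M\ne 0$. A general $\varphi\in M$ is a linear
combination, with non-zero coefficients, of the evaluations at the points of a subset
$E\subseteq G$. This subset contains the support of every element of $M$, so
$\dim M\le\deg E$. Choose $y\in T$ vanishing at no point of $G$. The bilinear form
$(\sigma,\sigma')\mapsto\varphi(y^{j-2}\sigma\sigma')$ on $H^0(L|_E)$ is
non-degenerate, and the image $T|_E$ of $T$ is isotropic for it. Since $T$ vanishes on
$\Delta$ and has codimension $c$, we get
\[
\deg E\ \ge\ 2\dim T|_E\ \ge\ 2h(E+\Delta)-2c .
\]
We have $E+\Delta\le D$, so \eqref{cliff} applies to $E+\Delta$. The inequality
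$h(E+\Delta)\ge(\deg E+\delta+\gamma)/2$ is impossible, because $2c<\gamma$. In case
(ii) the inequality $h(E+\Delta)\ge g-1$ is also impossible, because
$\deg E\le 2g-2-(2c+1)$. Hence $h(E+\Delta)\ge\deg E+\delta$, and so
$\deg E\le 2(c-\delta)$.

\smallskip
\quad (d) For $j\ge 2$ the image of $T^j$ in $H^0(L^{\otimes j}|_D)$ has codimension
at most $\dim M+\deg(D-G)$. By steps (b) and (c) this is at most $2c$ in case (i), and
at most $4c+1\le 5c$ in case (ii). The space $R_j/xR_{j-1}$ injects into
$H^0(L^{\otimes j}|_D)$, so the same bounds hold for $\dim R_j/(T^j+xR_{j-1})$. For
$j=1$ this dimension is $c$. Lemma \ref{e4} gives $\codim U(\Sigma)\le 2mc$ in case
(i) and $\codim U(\Sigma)\le 5mc$ in case (ii). In both cases the bound is at most
$ac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
A general projection $Y\subset\mathbb{P}^r$ of $X$ is given by a general
$v\in W^{r+1}$. It is isomorphic to $X$, because $r\ge 3$. The restriction map
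$H^0(\mathcal{O}_{\mathbb{P}^r}(m))\to H^0(\mathcal{O}_Y(m))=R_m$ is $\mu_v$. Apply
Lemma \ref{e5} and Proposition \ref{e0} with $u=r+1$ and $a=2md/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{i2}]
(1) We have $d\ge r\ge 3$ and $d\ge r\ge 10(\log d)^2$, which force $d>100$. Set
$m:=\lfloor\log d\rfloor$, so that $m\ge 4$ and $10^m\ge d$. The curve $Y$ is
non-degenerate, and by Theorem \ref{i1} it has maximal rank in degrees $2,\dots,m$.
Since
\[
\binom{r+m}{m}\ge\Bigl(\frac{r+m}{m}\Bigr)^m>(10m)^m\ge md,
\]
the restriction map is surjective in degree $m$. The space $V\subseteq W$ defining the
projection contains a base point free pencil, and $H^1(X,L^{\otimes(t-1)})=0$ for
$t\ge 3$. The base point free pencil trick gives $V\cdot R_t=R_{t+1}$ for $t\ge 3$. So
the restriction map is surjective in every degree $t\ge m$.

(2) We may assume $m\ge 2$. By Theorem \ref{i1} we may also assume
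$u:=r+1<10m^2K$. Since $w>d/2$, we have $B(u)\le w$ when $d$ is large with respect to
$m$ and $K$. After a linear change of variables, a non-zero $F\in S(u)$ is monic in
$z_1$. Since $R$ is a domain, for given $v_2,\dots,v_u$ the equation $F(v)=0$ then has
at most $m$ solutions $v_1$. Hence $\zeta(F)\ge w$. So the set of $v\in W^u$ such that
$\mu_v$ is not injective has dimension at most $(B(u)-1)+(uw-w)<uw$.
\end{proof}

\section{Proofs of Proposition \ref{i3} and Theorem \ref{i4}}\label{S3}

\begin{proof}[Proof of Proposition \ref{i3}]
Set $u:=r+1$, $B:=B(u)$ and $B':=B(u-s)$. Counting the monomials divisible by one of
$s$ given variables, we get
\[
B-B'\le \frac{sm}{r+m}\,B<B/4 .
\]
Let $h$ be the largest integer with $mh+1<B'$. Since $B\ge\binom{r+2}{2}>4m+4$, we have
$mh\ge B'-m-1>B/2$. In particular $h>(r+1)(r+2)/(4m)>r+1$, and $g:=h-s\ge 2$.

Let $\pi:X\to\mathbb{P}^1$ be a hyperelliptic curve of genus $g$, embedded by
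$L:=\pi^*\mathcal{O}_{\mathbb{P}^1}(h)$. Then
\[
d=2h=2g+2s,\qquad n=h+s>r,\qquad N=(2m-1)h+s+1 .
\]
The subspace $T:=\pi^*H^0(\mathcal{O}_{\mathbb{P}^1}(h))$ has codimension $s$ in $W$,
and $\dim T^m=mh+1$.

Let $V\subset W$ be any subspace of dimension $u$. It contains a subspace
$V'\subseteq T$ of dimension $u-s$. Since $B'>mh+1$, the map $S^m(V')\to R_m$ is not
injective. Hence $S^m(V)\to R_m$ is not injective. It is not surjective either,
because
\[
\dim V^m\le mh+1+(B-B')<mh+1+mh/2\le (2m-1)h+1<N .
\]
If $m=2$ and $r=8s$, then $\gamma=r/4$ and $d<B=(r+1)(r+2)/2$. Hence
$d/\gamma<2(r+1)(r+2)/r\le\frac52(r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i4}]
Let $R$ be the homogeneous coordinate ring of $X$. The number $h_Y(m)$ is the rank of
$\mu_v$ for a general $v\in W^{r+1}$. By Proposition \ref{e0} it is enough to prove
\eqref{star} with $a=m^{q+2}$.

\smallskip
\quad (a) We have $\dim R_j\le j^qw$ for all $j\ge 1$. For an abelian variety this
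follows from Riemann--Roch. For a rational homogeneous variety it follows from Weyl's
dimension formula: exactly $q$ of its factors depend on $j$, and each of them is at
most $j$ times its value for $j=1$. In particular \eqref{star} holds for
$\Sigma=\{0\}$.

\smallskip
\quad (b) Let $T\subseteq W$ be a subspace of codimension $c$. We prove that
$\dim R_j/T^j\le j^{q+1}c$. This reflects the semistability of the Hilbert points of
$X$ (\cite{k}); here is a direct argument.

There is a compact group $\Gamma\subset GL(W)$ which acts irreducibly on $W$ and
preserves the ideal of $X$. For an abelian variety take the finite Heisenberg group
(\cite{m1}, \S 1). For a rational homogeneous variety take the image of a maximal
compact subgroup of the simply connected semisimple group acting transitively on $X$.
Fix a $\Gamma$-invariant Hermitian product on $W$.

Let $\Pi$ be the orthogonal projection of $W^{\otimes j}$ onto the orthogonal
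complement of the kernel of $W^{\otimes j}\to R_j$. Let $Q_i$ be the orthogonal
projection onto $T^\perp$, acting on the $i$-th factor. The endomorphism of $W$
obtained from $\Pi$ by taking the trace over all factors except the $i$-th commutes
with $\Gamma$. By Schur's lemma it is the scalar $(\dim R_j)/w$. Hence
$\tr(\Pi Q_i)=c(\dim R_j)/w\le j^qc$.

The vectors in the image of $\Pi$ which are orthogonal to $T^{\otimes j}$ form a space
$M$ of dimension $\dim R_j/T^j$. The operator $Q:=Q_1+\cdots+Q_j$ is positive
semidefinite with integer eigenvalues, and its kernel is $T^{\otimes j}$. So
$\langle Q\sigma,\sigma\rangle\ge 1$ for every unit vector $\sigma\in M$. Extending an
orthonormal basis of $M$ to one of the image of $\Pi$, we get
$\dim M\le\tr(\Pi Q)\le j^{q+1}c$.

\smallskip
\quad (c) Let $\Sigma\ne\{0\}$ be an irreducible closed cone of codimension $c$. Lemma
\ref{e4} and step (b) give
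$\codim U(\Sigma)\le\sum_{j=1}^m j^{q+1}c\le m^{q+2}c$.
\end{proof}

\end{document}
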